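# Survival without monotonicity: sharp high-dimensional thresholds for zombie infection and chase-escape

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the phase transition of the zombie infection model on $\mathbb Z^d$ occurs at bite rate $1+(2\sqrt e+o(1))4^{-d}$. Below this window the epidemic has an exponential tail, and at every rate above it an outbreak is possible. The survival proof uses no monotonicity in the critical range: it grafts independent clusters onto a finite final cluster. The same method shows that the critical red speed of chase-escape on $\mathbb Z^d$ is asymptotic to $1/(8d)$. In high dimension, prey can therefore escape a strictly faster predator, which answers a question of Durrett, Junge and Tang.

## 1. Introduction

In the *zombie infection model* (ZIM) [1, 2], sites are susceptible, infected (zombies) or removed. Along each edge joining a zombie to a susceptible site, the susceptible site is infected at rate $\lambda$ and the zombie is removed at rate $1$. Either event is a *fight*. Initially a finite nonempty set $\Delta$ is infected.

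In *chase-escape* [3, 4], sites are white, red or blue. Red spreads to each white neighbour at rate $\lambda$, and blue spreads to each red neighbour at rate $1$. Initially the origin is red and an auxiliary blue vertex is attached to it.

In both models, $A$ denotes the set of sites that are ever infected (or red), and *survival* means $|A|=\infty$. For the ZIM this is equivalent to an outbreak in the sense of [1]. On $\mathbb Z^d$, $d\ge2$, neither model is known to be monotone in $\lambda$.

**Previous results.** Bethuelsen, Broman and Modée [1] constructed a bounded-degree graph on which survival of the ZIM is not monotone. On $\mathbb Z^d$ they proved extinction for $\lambda\le1$, and survival for fixed $\lambda>1$ and large $d$. Their comparison with the SIR model, combined with [6, 7], gives survival for $\lambda\ge1+2/d$ (see Section 6). They ask whether lattices have a sharp transition, and whether survival is monotone in $d$. They also ask whether extinction holds for any $\lambda>1$ when $d\ge3$.

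For chase-escape, Durrett, Junge and Tang [3] proved survival for $\lambda>1$ and extinction up to the threshold of the $2d$-ary tree, in particular for $\lambda\le1/(8d)$. They asked for a proof of survival for some $d$ and some $\lambda\le1$. They also conjectured that $\lambda_c(\mathbb Z^d)=\sup\{\lambda:\text{survival has probability }0\}$ decreases to $0$. Survival for some $\lambda<1$ was conjectured by J. Martin for $d=2$, and in [5] for all $d\ge2$.

**Theorem 1.** *For every $\delta>0$ there is $d_0$ such that the ZIM on $\mathbb Z^d$, $d\ge d_0$, satisfies the following for every $\Delta$.*

*(a) If $\lambda\le1+(2\sqrt e-\delta)4^{-d}$, then $\mathbb P(|A|\ge n)$ decays exponentially in $n$.*

*(b) If $\lambda\ge1+(2\sqrt e+\delta)4^{-d}$, then $\mathbb P(|A|=\infty)>0$.*

**Theorem 2.** *For every $\delta>0$ there is $d_0$ such that chase-escape on $\mathbb Z^d$, $d\ge d_0$, survives with positive probability for every $\lambda\ge(1+\delta)/(8d)$. Consequently $8d\,\lambda_c(\mathbb Z^d)\to1$.*

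Theorem 1 implies that, for large $d$, a bite rate that allows an outbreak on $\mathbb Z^d$ allows one in every higher dimension. Section 3 also answers Question 6 of [1] in every dimension. We do not prove that the transitions are unique inside the shrinking windows, and the planar conjectures remain open.

The constant in Theorem 1 has a simple origin. A zombie has on average $\lambda(1-\kappa)$ victims, where $\kappa$ is the probability that it runs out of opponents before being killed. On a tree, $\kappa\approx2^{-(2d-1)}$. On the lattice, the great-grandchildren of such a zombie take a Poisson$(1/2)$ number of its neighbours, and each one saves it a fight. This multiplies $\kappa$ by $\sqrt e$.

**Method.** The main difficulty is that crowded parts of the process may disrupt its front. We avoid analysing them. If the final cluster is finite, a second cluster grown in the space it never touches does not alter its history. If such grafts have large total weight, finite histories are unlikely. This is a multi-valued map argument in the spirit of Kesten's pattern theorem [8]. We also use spine decompositions [9], the classical idea of cut points, and the Lovász local lemma.

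## 2. Notation and standard estimates

Put $D=2d$, $\varepsilon=4^{-d}$, $p=\lambda/(1+\lambda)$ and $q=1-p$. Distances in $\mathbb Z^d$ are $\ell^1$ distances, and $\|\cdot\|$ is the Euclidean norm on $\mathbb R^2$. The dimension is assumed large. Constants $c,C$ and asymptotic statements are uniform in $\lambda$ over the range under discussion.

Define $\pi:\mathbb Z^d\to\mathbb Z^2$ by
$$\pi(x)=\Big(\sum_{i\le d/2}x_i,\ \sum_{i>d/2}x_i\Big).$$
A *cell* is a point $a\in\mathbb Z^2$, identified with its fibre $\pi^{-1}(a)$.

Let $P$ be the simple random walk kernel on $\mathbb Z^d$. Put $\hat P(\omega)=d^{-1}\sum_i\cos\omega_i$ and $h_r=\max_xP^r(0,x)$. The sequence $h_r$ is nonincreasing, $h_1=1/D$, and
$$h_{2r}=P^{2r}(0,0)\le(r/D)^r,\qquad h_r\le\int|\hat P|^r\le2(d/r)^{d/2}.\tag{1}$$
Integrals are with respect to normalized Lebesgue measure on the torus. The first bound follows by pairing opposite steps. The second follows from $|\hat P|^r\le e^{-r(1-\hat P)}+e^{-r(1+\hat P)}$ and $1-\cos t\ge2t^2/\pi^2$.

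After $r$ steps, the walk is at distance $j$ from its start with probability at most $D^jP^{r+j}(0,0)$. By Plancherel's formula, for finite $S,U\subset\mathbb Z^d$ and $s>0$,
$$\langle1_S,P^r1_U\rangle\le s^r\sqrt{|S||U|}+|S||U|\,\mathrm{Leb}(|\hat P|>s).\tag{2}$$

We use the local lemma in the following form [10, Lemma 5.1.1 and its proof]. Suppose each of finitely many events has probability at most $\kappa$ and is independent of the family of all but $j$ of the others, where $j\kappa\to0$. Then each event has conditional probability at most $(1+o(1))\kappa$, given that any chosen set of the others fail.

## 3. Extinction: proof of Theorem 1(a)

The outcomes of successive fights are independent, so the number $z(t)$ of zombies follows a $\pm1$ random walk until the process stops. This settles $\lambda<1$. It also shows that, for fixed $\theta>0$ and outside an event exponentially small in $n$, at the time $t$ of the $n$-th infection,
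$$z(t)\le(1-1/\lambda+\theta)n.\tag{3}$$

Assume now $1\le\lambda\le1+4\varepsilon$. After rescaling time, give each site $y$ an independent rate-one Poisson process of *marks*, with time measured from its infection time $\tau_y$. Each mark carries a uniform direction $e$ and an outcome, which is a win with probability $p$. The mark produces a fight if $y$ is a zombie and $y+e$ is susceptible. At time $\tau_x$, the marks of $x$ and of all susceptible sites are fresh.

For each infected $x\notin\Delta$ we define $Y_x\in[0,1]$, using the configuration at time $\tau_x$ and the fresh marks within distance $2$ of $x$.

*Case (i): $x$ has at least two non-susceptible neighbours.* Let $Y_x$ indicate that its first mark towards each susceptible neighbour is a win. On this event $x$ is never killed. The conditional mean of $Y_x$ is at least $2^{2-D}=4\varepsilon$.

*Case (ii): (i) fails, and a susceptible neighbour $y$ has at least $\sqrt D$ non-susceptible neighbours.* Require that the first mark of $x$ is a win towards $y$, and that the first mark of $y$ towards each currently susceptible neighbour is a win. Then at every later time $x$ or $y$ is a zombie. Let $Y_x$ be $D^{-2}$ times the indicator of this event. Its mean is at least $2^{\sqrt D}\varepsilon/(2D^3)\ge4\varepsilon$.

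*Case (iii): otherwise.* Call a directed edge from $y$ *fast* if $y$ has a winning mark along it before its first losing mark and before time $\sqrt D$. This has probability $r=(1+o(1))/D$. For each of the $D-1$ susceptible directions $e$ from $x$, let $t_e$ be the time of the first mark of $x$ in that direction.

Let $\mathcal P$ be the set of pairs $(e,f)$ of such directions, $f\ne\pm e$, for which:

- $x+e+f$ is susceptible;
- the edge from $x+e$ to $x+e+f$ is fast;
- $t_e+2\sqrt D<t_f$.

Call $f$ *taken* if, for some $(e,f)\in\mathcal P$, the edge from $x+e+f$ to $x+f$ is also fast. Let $Y_x$ indicate that the first mark of $x$ in every susceptible direction that is not taken is a win. On this event, induction on $t_f$ shows that each taken neighbour is infected before time $\tau_x+t_f$, and that $x$ is never killed.

The $t_e$ are independent exponentials of mean $D$. By Chebyshev's inequality, $|\mathcal P|=(\frac12+o(1))D$ with probability tending to one. With probability tending to one, each $f$ is the second entry of $n_f\le\log^2D$ pairs. Distinct pairs in $\mathcal P$ use distinct sites $x+e+f$. Hence, on these events,
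$$\mathbb E\big[2^{\#\text{taken}}\mid\mathcal P\big]=\prod_f\big(2-(1-r)^{n_f}\big)=\sqrt e+o(1).$$
The outcomes of the marks of $x$ are independent of the taken directions.

Thus in all three cases the conditional mean of $Y_x$ is at least $\kappa_0=(2\sqrt e-o(1))\varepsilon$. By construction,
$$\sum_{x:\tau_x\le t}Y_x\le(1+1/D)\,z(t).\tag{4}$$

Colour sites by their coordinates modulo $5$, so that sites of one colour have disjoint balls of radius $2$. List the infected sites of one colour chronologically. The lower bound on each conditional mean remains valid given all marks in the earlier balls.

Apply Azuma's inequality to each colour. Outside an event exponentially small in $n$, the sum in (4) at the $n$-th infection is at least $(\kappa_0-\theta)n$. Under the hypothesis of (a), $1-1/\lambda<\kappa_0/(1+1/D)$, so for small $\theta$ this contradicts (3). Hence an $n$-th infection is exponentially unlikely. ∎

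In any dimension, the event used in case (i) has probability at least $2^{1-2d}$ for every $x\notin\Delta$. Using it alone proves exponential decay whenever $1-1/\lambda<2^{1-2d}$. This answers Question 6 of [1].

## 4. The grafting criterion

This section applies to both models. Each newly infected (or red) site is a *child* of the site that infected it. For chase-escape we rescale time so that the red rate is $1/D$, and assume the resulting blue rate $b$ lies in $[1/D,4]$.

A *history* $h$ lists the transitions (time, directed edge, type) of a run with finite $A$. Its density is the product of the rates of its transitions, multiplied by $\exp(-\int\text{total rate})$.

Fix integers $N_1,M,L$. Let $n(a)$ be the number of sites of $A$ in the cell $a$, and call $a$ *occupied* if $n(a)\ge N_1/2$. A point $y\in\mathbb Z^2$ is a *frontier point* if its sup-distance to the occupied cells is exactly $M+1$. In that case $\square_y=y+[-M,M]^2$ contains no occupied cell.

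Given $h$, we consider the following *auxiliary processes*.

- **ZIM.** For each $w\notin A$ adjacent to $A$, take the ZIM on $\mathbb Z^d\setminus A$ started from $w$. Put $\alpha=1/(2D)$.
- **Chase-escape.** Call a site of $A$ *long-lived* if it is red for time at least $D^{-2}$. For each $w\notin A$ adjacent to a long-lived site, and each neighbour $w'$ of $w$, take chase-escape with $w$ blue, its child $w'$ red, and all other sites white. Put $\alpha=D^{-9}/2$.

An auxiliary process *succeeds at $y$* if it infects $N_1$ sites in one cell of $\square_y$, and until then all its sites:

1. are at distance at least $2$ from $A$, except for $w$;
2. are fewer than $L$ generations below $w$;
3. project into $y+[-30M,30M]^2$.

The *weight* $W_y(h)$ is $\alpha$ times the sum of the success probabilities of all auxiliary processes. For the ZIM we assume $\lambda\ge1$.

**Lemma 1.** *If $y_1,\dots,y_j$ have mutual sup-distances at least $100M$, then*
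$$\mathbb P\big(A\text{ is finite, and each }y_i\text{ is a frontier point with }W_{y_i}\ge W\big)\le(2L/W)^j.$$

*Proof.* Define a modified process as follows. For each $i$, wait until some cell of $\square_{y_i}$ first contains $N_1$ ever-infected sites. Choose one of them uniformly, and choose $r$ uniformly in $\{0,\dots,L-1\}$. Tag the $r$-th ancestor of the chosen site, if it exists. Remove (or turn blue) all currently infected descendants of the tagged site, including itself.

Take $h$ in the event of the lemma. For each $i$, insert into $h$ a run of an auxiliary process, as follows.

In the ZIM, every neighbour of $w$ in $A$ is eventually killed. Let $v$ be the last one killed. Replace its death by a win against $w$, start the auxiliary run at that time, and require that $v$ never wins again. The replacement multiplies the density by $\lambda$ and is at most $D$-to-one. The requirement has probability at least $q$. The total factor is at least $\lambda q/D\ge\alpha$.

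In chase-escape, let $v$ be the last long-lived neighbour of $w$ to turn blue, at time $\sigma$. Consider three consecutive intervals of length $D^{-2}$, starting at $\sigma-D^{-2}$. Insert one transition in each: $v$ infects $w$, then $w$ infects $w'$, then $v$ turns $w$ blue. Then start the auxiliary run. The rates and intervals contribute $bD^{-8}$. Apart from the auxiliary run, the added integrated rate is $O(1/D)$, because after $\sigma$ only short-lived neighbours of $w$ in $A$ can be red. The factor is again at least $\alpha$.

Stop the $i$-th run when a cell of $\square_{y_i}$ first contains $N_1$ sites, counting those from $h$. Keep the stopped run if conditions 1–3 hold up to that time. In particular, every successful run is kept. By conditions 1 and 3, the runs have no further interaction with $h$ or with one another, so the densities multiply. More than half of the $N_1$ sites belong to the run, so $w$ is tagged with probability at least $1/(2L)$.

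When all tags are correct, we obtain a complete history of the modified process. The tags identify the inserted runs, so the construction is injective, apart from the factor $D$ already counted. The image has mass at least $(W/2L)^j$ times the probability in the lemma, and this mass is at most $1$. ∎

**Lemma 2.** *Suppose cell $0$ initially contains $N_1$ infected sites. Suppose that for all $j$ and all $y_1,\dots,y_j$ as above, the probability that $A$ is finite and all $y_i$ are frontier points is at most $\vartheta^j$. If $M^2\vartheta$ is smaller than an absolute constant, then $\mathbb P(|A|=\infty)>0$.*

*Proof.* Suppose $A$ is finite. Take the component of $0$ in the union of the squares $\square_a$ over occupied cells $a$. Its exterior boundary is a $*$-connected set of frontier points surrounding $0$.

Tile $\mathbb Z^2$ by squares of side $100M$. If this boundary meets $j$ tiles, there are at most $C^j$ possibilities for those tiles. At least $j/4$ of them lie in one parity class, and these are separated by $100M$. Therefore
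$$\mathbb P(|A|<\infty)\le\sum_{j\ge1}C^j\big((100M)^2\vartheta\big)^{j/4}<1.\qquad∎$$

In either model, such an initial configuration is reached with positive probability by finitely many infections. So it suffices to verify the bound on frontier points.

## 5. One zombie in an empty lattice

In this section, $g=\lambda-1$ satisfies
$$(2\sqrt e+\delta)\varepsilon\le g\le2/d.\tag{5}$$
Put
$$K=\lceil(\log d)^{1/4}\rceil,\qquad\eta=K^{-2},\qquad\ell=Kd,\qquad m=K^2d.$$
A quantity is *negligible* if it is $o(e^{-Cd})$ for every $C$. By (1), $h_\ell$ is negligible. Since $h_r\le2^{-d}$ for $r\ge2d$, (1) also gives, for fixed $i\ge1$ and $C$,
$$\sum_{r=2i}^{5\ell}r^C(1+4\eta)^re^{r/(8K)}h_r=O(d^{-i}).\tag{6}$$

### 5.1 Embedding a Galton–Watson tree

Take an ordered Galton–Watson tree with offspring numbers $\gamma_u$ satisfying $\mathbb P(\gamma_u\ge j)=p^j$. The mean is $\lambda$. We always cut the tree off at a generation $H=O(d/g)$, so its expected size is $e^{O(d)}$. The *index* of a vertex is its rank among its siblings.

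Each vertex receives a position $x_u\in\mathbb Z^d$ in one of several copies of the lattice, called *sheets*. The root is placed at the origin of sheet $0$ at time $0$. Every other vertex $u$ has its own rate-one Poisson process of *attempts*, with independent uniform directions. This process starts when the preceding sibling is placed, or when the parent is placed if $u$ is a first child.

An attempt in direction $e$ aims at the parent's position plus $e$. If this site is vacant in the parent's sheet, $u$ is placed there. If $u$ has tried all $D$ directions without success, it is *flagged* and placed at its last target in a new empty sheet.

Until generation $H$ is reached, sheet $0$ has the law of the infections of the ZIM, with time rescaled. Indeed, a zombie fights each susceptible neighbour at the same rate and wins its first $\gamma_u$ fights.

Let $F(u)$ count the neighbours of $x_u$, in its sheet, that are occupied by vertices other than children of $u$. If no time is specified, we mean the final value. Let $\zeta$ be the first time that some $F(u)$ exceeds $\eta D$.

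Define the spine measure $Q_n$ by
$$\mathbb E\sum_{|u|=n}f(u)=\lambda^nQ_n[f(w_n)],$$
where $|u|$ denotes generation. Under $Q_n$ the spine $w_0,\dots,w_n$ has independent indices $J_i\ge1$, with $Q_n(J_i>j)=p^j$. The vertex $w_{i-1}$ has $J_i$ children plus an independent geometric number. All other vertices reproduce as before.

The generation size $Z_n$, conditioned to be positive, is geometric with mean $1+\lambda+\dots+\lambda^n$. In particular, $\mathbb P(Z_n>0)\le\lambda^n/(n+1)$. By Cauchy–Schwarz, for an event $E$ that does not refer to the spine,
$$Q_n(E)\le C\sqrt{(n+1)\mathbb P(E)}.\tag{7}$$
So negligible events remain negligible under $Q_n$. They also remain negligible under $Q_n^*=Q_n(\,\cdot\mid\gamma_{w_n}>D)$.

Put $\beta(u)=(1-2\eta)^{-1}$ if the index of $u$ is at most $\eta D$, and $\beta(u)=D$ otherwise.

**Lemma 3.** *Condition on the tree and on the embedding up to a stopping time. Let $u_1,\dots,u_r$ be distinct unplaced vertices. The probability that each $u_i$ goes on to attempt a prescribed direction by time $\zeta$ is at most $\prod_i(\beta(u_i)/D)$. We may also condition on the attempts of other vertices.*

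*Proof.* Give $u_i$ the value $\beta/D$ while it is waiting, the value $1$ once it attempts its direction, and the value $0$ if it is placed without doing so. If $\beta=D$, this value cannot increase. Otherwise, before $\zeta$ its parent has $s\ge D/\beta$ vacant neighbours. While its clock runs, the drift of its value is at most
$$D^{-1}\big(1-\beta/D-(s-1)\beta/D\big)\le0.$$
The values never jump simultaneously, so their product, stopped at $\zeta$, is a supermartingale. ∎

Up to time $\zeta$, the displacement along $r$ unplaced tree edges therefore equals $x$ with probability at most $P^r(0,x)\prod\beta$. The last step may also be replaced by an attempt.

A tree path meeting the spine consists of a spine segment and at most two descending ends. Fix the segment and the lengths of the ends, with total length $r$. Since $\lambda Q_n[\beta(w_1)]\le1+4\eta$,
$$Q_n\Big[\sum_{\text{such paths}}\prod\beta\Big]\le C(1+4\eta)^r.$$
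We call these two estimates together the *path bound*.

### 5.2 Sparseness and the probability of a flag

**Lemma 4.** *Fix a set $O$ of $e^{O(d)}$ sites. Outside a negligible event:*

- *$\zeta=\infty$;*
- *vertices whose positions are within distance $20$ have tree distance less than $2\ell$;*
- *no vertex of generation at least $\ell$ is placed in $O$.*

*Moreover, for $i\le n\le2m$, the mean of $4^{F(w_i)}$ is $d^{o(1)}$ under both $Q_n$ and $Q_n^*$.*

*Proof. Step 1: distant relatives.* Outside a negligible event, the tree has three properties.

- It has at most $K^{d/10}$ vertices, by Markov's inequality.
- Each descending path of length at most $\ell$ has at most $\sqrt d$ indices above $\eta D$. The expected number of exceptions is at most $e^{O(d)}(\ell p^{\eta D-1})^{\sqrt d}$. Thus $\prod\beta=e^{o(d)}$ along such paths.
- No vertex has more than $d^3$ descendants in any of its next $4\ell$ generations, by the geometric tail of $Z_r$. Thus tree balls of radius $2\ell$ contain at most $d^5$ vertices.

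Take two vertices at tree distance at least $2\ell$. Go up $\ell$ steps from each, stopping early at their common ancestor. Condition at the time when both resulting vertices have been placed. Between $\ell$ and $2\ell$ edges of the connecting path are still unplaced. By Lemma 3, the two vertices are placed within distance $20$ by time $\zeta$ with probability at most $e^{o(d)}h_\ell$. The sum over pairs is negligible. The same argument, using the last $\ell$ steps, treats $O$.

In particular, up to time $\zeta$, each lattice ball of radius $10$ contains at most $d^5$ vertices.

*Step 2: one ball.* Fix a sheet and a centre $x$. Start observing when a vertex first enters the ball of radius $10$, and reveal each $\gamma_u$ when $u$ is placed. Count up to and including time $\zeta$. Let $n_j$ be the number of vertices at distance $j$ from $x$, and $c_j$ their total number of children. Let $I_j$ be the number of those $n_j$ vertices whose parent is in the same sheet at distance $j+1$.

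Outside a conditionally negligible event, for all $j\le9$,
$$n_j\le1+c_{j-1}+I_j,\qquad c_j\le2n_j+Kd,\qquad I_j\le(C/D)c_{j+1}+2Kd.$$
The first inequality is deterministic, with $c_{-1}=0$. The second is the exponential maximal inequality for sums of geometric variables.

For the third, a child of index at most $\eta D$ steps towards $x$ with conditional probability at most $11/D$, so the exponential maximal inequality applies again. Apart from a negligible event, at most $\sqrt d$ of the first $d^5$ vertices in the ball have $\gamma_u>\eta D$. Each of these has at most $10$ inward children in the sheet.

Put $S_j=Kd+I_0+\dots+I_j$. Then $n_j+c_j\le CS_j$, so
$$S_j\le CKd+(C/D)S_{j+1}\quad(j\le8).$$
Since $S_9\le Cd^5$, we obtain $n_2+c_2\le CKd$.

Consider the first $CKd$ children of index at most $\eta D$ with parents at distance $2$, and count their inward steps. Add twice the number of vertices with $\gamma_u>\eta D$ among the first $CKd$ vertices at distance $2$. Call the total $Y$. Outside the exceptional events, the occupant of $x$ has $F\le1+I_1\le1+Y$.

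Each of these trials succeeds with conditional probability at most $3/D$. Hence $\mathbb Ee^{sY}\le\exp(CKe^{4s})$ for $s>0$, and
$$\mathbb P(Y\ge j)\le(CK/j)^{j/4}.\tag{8}$$
This is negligible for $j=\eta D-1$. The expected number of balls observed is $e^{O(d)}$, so $\mathbb P(\zeta<\infty)$ is negligible.

*Step 3: the moment.* Bound (8) also holds under $Q_n$, and under $Q_n^*$ after subtracting $2$ from $Y$. By Step 1, the ball around $w_i$ is first entered by a vertex of generation at most $2m+2\ell$. The expected number of balls entered by such vertices is at most $d^{15}$.

So $F(w_i)\ge j+3$ has probability at most $d^{15}(CK/j)^{j/4}$, plus a negligible term. Sum this against $4^j$ over $200\log d/\log\log d\le j\le D$. The sum is bounded, and smaller values of $j$ contribute $d^{o(1)}$. ∎

**Lemma 5.** *For $1\le n\le m$, $\ Q_n(w_n\text{ is flagged})\le\kappa$, where $\kappa=(\sqrt e+o(1))p^{D-1}$.*

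*Proof.* Let $v=w_{n-1}$. Whether its $j$-th child is flagged does not depend on the number of later children. If $\gamma_v>D$, that child is flagged exactly when $j>D-F(v)$. The probability in question therefore equals
$$Q_{n-1}^*\big[p^{D-F(v)}\big].$$
We work under this measure and in the sheet of $v$.

Let $F_0$ be the value of $F(v)$ when $v$ is placed. For each later placement whose parent is at distance $2$ from $x_v$, take its conditional probability of landing next to $x_v$. Let $\Lambda$ be the sum of these probabilities. Since $1/p-1\le1$, the exponential supermartingale gives
$$Q^*_{n-1}\big[p^{-(F(v)-F_0)}e^{-\Lambda}\big]\le1.$$
It suffices to show that $F_0\le1$ and $\Lambda\le\frac12+o(1)$ with probability $1-O(d^{-1/2})$. The exceptional event then contributes $o(p^D)$, by Cauchy–Schwarz and Lemma 4.

The path bound and (6) give the following expected counts.

- Non-descendants of $v$ adjacent to $x_v$, other than its parent: $D\cdot O(d^{-2})$.
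- Non-descendants at distance $2$: $D^2\cdot O(d^{-2})$.
- Descendants at distance $2$ that are at least four generations below $v$: $D\cdot D^2\cdot O(d^{-3})$. The first factor counts the unflagged children of $v$.

Thus, with the required probability, $F_0\le1$, and at most $\sqrt d$ vertices at distance $2$ are not grandchildren of $v$. We may also assume that every vertex other than $v$ within tree distance $2\ell$ of $v$ has at most $\log^2d$ children. The non-grandchildren then contribute $o(1)$ to $\Lambda$.

Consider a grandchild $u$, placed by a step $f$ from the $i$-th child of $v$. The only neighbour of $x_v$ that a child of $u$ can occupy is $x_v+f$. Call $u$ *useful* if that site is vacant when $u$ is placed. At least $i$ neighbours of $x_v$ are already occupied, so $u$ is useful with conditional probability at most $(1-i/D)/(1-2\eta)$.

The numbers of grandchildren of the different children of $v$ are independent, with means at most $\lambda^2$ and bounded variances. Apply Chebyshev's inequality, first to the placements given the tree and then to the tree. With the required probability,
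$$\sum_{u\text{ useful}}\gamma_u\le(1+o(1))\sum_{i\le D}(1-i/D)+D^{0.9}=(\tfrac12+o(1))D.$$
Each child counted here contributes at most $1/((1-2\eta)D)$ to $\Lambda$. ∎

By (5), $\kappa=O(\varepsilon)$ and $\kappa\le(1-c)g$ for some $c=c(\delta)>0$. Indeed, $p^D\sim\varepsilon$ if $g\le d^{-2}$, and otherwise $\kappa=o(g)$.

### 5.3 Loss of memory

Under $Q_n$, let $\Pi^a$ be the embedding of the subtree of $w_a$ alone, using the same attempts. Let $X_i$ be the step of $w_i$ in $\Pi^{(i-m)_+}$, and let $f_i$ be the event that $w_i$ is flagged there.

*Block $a$* consists of $\gamma_{w_a}$, $J_{a+1}$, the attempts of the children of $w_a$, and all data in its non-spine subtrees. The blocks are independent. The pair $(X_i,f_i)$ depends only on blocks $(i-m)_+,\dots,i-1$. By Lemma 5, $Q_n(f_i)\le\kappa$.

**Lemma 6.** *Outside a negligible event, for all $i$ and all $a\le(i-m)_+$, the step and flag of $w_i$ in $\Pi^a$ are given by $X_i$ and $f_i$.*

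*Proof.* Assume $i>m$. Call $j>a$ a *cut* of $\Pi^a$ if no strict descendant of $w_j$ aims at the position of a vertex outside the subtree of $w_j$. That subtree then evolves as a translate of $\Pi^j$.

It suffices to show that in each $\Pi^a$ fewer than $m/3$ indices in $(i-m,i)$ fail to be cuts. Then $\Pi^a$ and $\Pi^{i-m}$ have a common cut, and they agree at $w_i$.

If $j$ is not a cut, there is a tree path through $w_j$ whose displacement is zero when its last step is replaced by an attempt. By Lemma 4 its length lies in $[2,2\ell]$.

Any finite family of intervals has a disjoint subfamily covering half of its union. So $m/3$ non-cuts yield such paths with disjoint spine segments and total length at least $m/12$. These paths use disjoint blocks. By Lemma 3, the path bound and (6), the probability of this is at most
$$e^{-m/(96K)}\Big(1+\sum_{r=2}^{2\ell}Cr^2(1+4\eta)^re^{r/(8K)}h_r\Big)^{m+2\ell}=e^{-Kd/96+O(K^2)}.$$
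The sum over $a$ and $i$ is negligible. ∎

Let $\xi_i$ be the direction of the first attempt of $w_i$. The $\xi_i$ are independent, uniform, and independent of the tree.

**Lemma 7.** *For sums over $t$ consecutive indices, unit vectors $\theta\in\mathbb R^2$ and $|s|\le c/\log^2d$,*
$$Q_n\Big[\big\|\pi\big(\textstyle\sum(X_i-\xi_i)\big)\big\|^2\Big]\le C(1+t/m)\log^4d,\qquad Q_n\big[e^{s\theta\cdot\pi(\sum X_i)}\big]\le e^{Cs^2(t+\log^4d)}.$$

*Proof.* Let $V$ count the indices with $X_i\ne\xi_i$ in an interval of length at most $m$. By Lemma 6, apart from a negligible event we may compute these steps in one embedding with a spine of length at most $2m$.

The first attempt of $w_i$ fails with conditional probability at most $(J_i+F(w_{i-1}))/D$. The sum $\Lambda$ of these probabilities is at most $K^2/2$ times the average of $J_i+F(w_{i-1})$. For $s_0=1/(20K^2)$, the exponential supermartingale, Jensen's inequality and Lemma 4 give
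$$Q_n[e^{s_0V}]\le Q_n\big[e^{(e^{2s_0}-1)\Lambda}\big]^{1/2}+o(1)\le d.$$
Therefore $Q_n[e^{V/\log^2d}]\le2$.

Split the $t$ indices into intervals of length $m$. The error $\sum(X_i-\xi_i)$ over each interval is symmetric and has norm at most $2V$. The errors over even intervals are independent, as are those over odd intervals. Both assertions follow from the usual moment bounds for centred sub-exponential variables and from Hölder's inequality. ∎

### 5.4 Two building blocks

A *piece of length $n$* is an embedded spine tree under $Q_n$, conditioned on its tip $w_n$ being childless.

**Lemma 8.** *There are absolute constants $c_0\in(0,1)$ and $C_0\ge1$ with the following property. If $\sqrt d\le n\le c_0/g$ and $\theta$ is a unit vector, a piece of length $n$ is* good *with probability at least $c_0$, meaning that:*

- *$\zeta=\infty$, the height is at most $2n$, and no spine vertex is flagged;*
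- *$\|\pi(x_u)\|\le C_0\sqrt n$ for all $u$;*
- *$\|\pi(x_{w_n})-\sqrt n\,\theta\|\le\sqrt n/100$.*

*Proof.* Independently for each spine vertex, its side trees last $n$ generations with probability at most $C/n$. So the height condition has probability bounded below. By the central limit theorem and independence, this condition and $\|\pi(\sum\xi_i)-\sqrt n\theta\|\le\sqrt n/200$ hold together with probability at least some $c_1>0$.

Lemmas 6 and 7 show that replacing the $\xi_i$ by the true steps causes an error $o(\sqrt n)$ in probability. Flags on the spine have probability at most $n\kappa+o(1)\le c_0+o(1)$. Take $c_0=c_1/4$. It remains to bound the radius.

Work under $\mathbb P$. For $|u|\le2n$, let $u_j$ be its ancestor in generation $2^j(\lfloor|u|/2^j\rfloor-1)_+$. This is the root if $2^j>n$. If it is not the root, it has a descendant $2^j$ generations later. The gap between $u_j$ and $u_{j+1}$ is $0$, $2^j$ or $2^{j+1}$ generations.

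The position of a vertex is independent of its own subtree. So for $\log^5d\le2^j\le n$, Lemma 7 shows that
$$\mathbb P\Big(\exists u:\ \|\pi(x_{u_j}-x_{u_{j+1}})\|>t\sqrt n\,(2^j/n)^{1/4}\Big)\le C\frac n{2^j}\,2^{-j}e^{-ct(n/2^j)^{1/4}},$$
up to a negligible term. Smaller scales contribute $o(\sqrt n)$ deterministically. Summing over $j$, the first $2n$ generations have radius above $Ct\sqrt n$ with probability at most $Ce^{-ct}/n$. By (7), the corresponding probability for a piece is below $c_1/4$ when $t$ is a large constant. ∎

Define
$$G(x)=\sum_{r=1}^{2\ell}r(1+4\eta)^rP^r(0,x).$$

**Lemma 9.** *For every constant $B$ there are integers $N_1=e^{O(d)}$ and $d/g\le T<H=O(d/g)$, and a radius $R=C_Bd/\sqrt g$ with $C_B\ge1$, with the following property. For each closed quadrant there is an event $\mathcal G$ with $N_1\mathbb P(\mathcal G)\ge e^{Bd}$ on which:*

- *$\zeta=\infty$, and $\|\pi(x_u)\|\le R$ for all $u$;*
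- *$N_1$ vertices of generation $T$ are placed in sheet $0$, in one cell of the quadrant, before generation $H$ is reached;*
- *$\sum_{1\le|u|\le2\ell}G(x_u)\le d^{-1/2}$.*

*Proof.* Take $T=\lceil B'd/g\rceil$ and $H=100T$, with $B'$ a large constant. Work under $Q_T$.

Let $E$ be the event that no $f_i$ with $i>3m$ occurs. By the local lemma, $Q_T(E)\ge(1-\kappa')^T$ with $\kappa'=(1+o(1))\kappa$. Given $E$, some earlier $f_i$ occurs with probability at most $3m\kappa'=o(1)$.

The event $E$ depends only on blocks beyond $2m$. Given $E$, the path bound and (6) therefore bound the mean of the sum in the last condition, on $\{\zeta=\infty\}$, by $O(1/d)$. So with probability at least $(1-o(1))(1-\kappa')^T\ge e^{-2B'd}$, that condition holds, $\zeta=\infty$, and the spine is unflagged. Three further exceptions have probability of smaller order.

*A slow spine.* If $J_i\le\eta D$, the delay between $w_{i-1}$ and $w_i$ is dominated, before $\zeta$, by a sum of $J_i$ exponentials of mean $2$. In every case an unflagged child is placed by the time it and its older siblings have together tried all directions. That time has exponential moment at most $2D$ at $s=1/(2D)$. On our event, each delay thus has conditional exponential moment at most $e^{5s}$. So $w_T$ is placed after time $10T$ with probability at most $e^{-5sT}=o((1-\kappa')^T)$.

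*A fast lineage.* Generation $H$ is reached by time $10T$ with $\mathbb P$-probability at most $\lambda^H(10T)^H/H!$. This is negligible.

*A large radius.* By Lemma 7 with $s=\sqrt g$, the radius exceeds $R$ with $\mathbb P$-probability at most $4H\lambda^He^{CgH-R\sqrt g/2}$, plus a negligible term. By (7), this is small enough when $C_B$ is large.

Now count the vertices of generation $T$ placed in sheet $0$ by time $10T$, on the event that all the other requirements hold. The mean count is at least $\frac12\lambda^T(1-\kappa')^T\ge e^{cB'd}$. There are at most $5^d$ possible cells, so the count $X$ in some cell has mean at least $5^{-d}e^{cB'd}$.

Also $\mathbb EX^2\le\mathbb EZ_T^2=e^{O(d)}$. Splitting the sum of tail probabilities at $e^{d^2}$ gives
$$\mathbb EX\le1+(1+d^2)\max_jj\,\mathbb P(X\ge j).$$
Let $N_1$ attain the maximum and put $\mathcal G=\{X\ge N_1\}$. For large $B'$ we have $N_1\mathbb P(\mathcal G)\ge e^{Bd}$, and hence $N_1\le\mathbb EX^2$. Reflections give all four quadrants with the same $N_1$. ∎

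## 6. Survival: proof of Theorem 1(b)

First suppose $g\ge2/d$. Using the marks of Section 3, declare a directed edge from $y$ open if a winning mark along it precedes the first losing mark of $y$. Each edge is open with probability $\lambda/(\lambda+D)$, and edges from different sites are independent. The set $A$ is closed under following open edges. This is the SIR comparison of [1].

By Kuulasmaa's comparison theorem [6], such a model percolates whenever site percolation with the same marginal does. By [7],
$$p_c^{\rm site}=D^{-1}+\tfrac52D^{-2}+O(D^{-3}).$$
Our marginal is at least $D^{-1}+3D^{-2}-O(D^{-3})$, so the ZIM survives with positive probability.

From now on assume (5), and put $k=\lceil d^{0.9}\rceil$. Take $B,N_1,R$ as in Lemma 9.

**Lemma 10.** *Let $z\in\mathbb Z^d$, let $\theta$ be a unit vector, and let $d^{1.3}\le\rho=O(d/\sqrt g)$. Fix a quadrant. Let $O\not\ni z$ be a set of $e^{O(d)}$ sites with $\sum_{x\in O}G(x-z)\le d^{-1/2}$. With probability at least*
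$$e^{-C_1(d+\rho\sqrt g)}\,e^{Bd}/N_1,$$
*where $C_1$ is absolute, the ZIM started at $z$ has the following properties for some point $t$ with $\|t-\pi(z)-\rho\theta\|\le\rho/40$.*

- *It infects $N_1$ sites in one cell, whose offset from $t$ lies in the quadrant and has norm at most $R$.*
- *Until then, it uses fewer than $5^d$ generations and avoids $O$.*
- *Until then, it projects into the union of the disc of radius $R$ about $t$ and the discs of radius $(s+k)/50$ about $\pi(z)+s\theta$, for $0\le s\le\rho$.*

*The bound remains valid if we delete from the lattice any sites that lie in $O$ or project outside all the possible discs.*

*Proof.* Set $\rho_0=0$ and
$$n_i=\Big\lfloor\min\Big\{\frac{c_0}g,\Big(\frac{\rho_{i-1}+k}{100C_0}\Big)^2\Big\}\Big\rfloor,\qquad\rho_i=\rho_{i-1}+\sqrt{n_i}.$$
Stop at the first $j$ with $\rho_j\ge\rho$. The sequence $\rho_i+k$ grows geometrically until $n_i$ reaches its cap. Hence $j\le C(d+\rho\sqrt g)$, with $C$ absolute. Also $n_i\ge cd$, and $n=\sum n_i$ satisfies $\ell<n=O(d/g)$.

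Under $Q_n$, cut the spine into pieces of lengths $n_1,\dots,n_j$, followed by the subtree of $w_n$, truncated after $H$ generations. Embed these parts independently, restarting in an empty sheet at each junction. With probability at least $c_0^j\mathbb P(\mathcal G)$, every piece is good in direction $\theta$ and the last part satisfies $\mathcal G$. The geometric assertions then hold with $t=\pi(x_{w_n})$.

Condition on this event and on the whole last part. Let $E_0$ be the event that a vertex of generation at most $\ell$ lies in $O$. For $1\le i\le j$, let $E_i$ be the event that two vertices strictly on opposite sides of the $i$-th junction, at tree distance less than $2\ell$, have the same position.

Each $E_i$ depends on $O(K)$ consecutive pieces. Conditioning these pieces to be good increases probabilities by at most $c_0^{-O(K)}=d^{o(1)}$. Before that conditioning, the path bound gives $O(1/d)$ for coincidences between pieces. It gives $O(d^{-1/2})$ for hitting $O$, or for hitting the last part, by the two assumptions involving $G$.

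Thus each $E_i$ has probability at most $d^{-1/3}$. By the local lemma, none occurs with probability at least $2^{-j-1}$. Step 1 of Lemma 4 applies unchanged with restarts, so coincidences at longer range and later visits to $O$ are negligible.

Every attempt aims at a position used by its own part. Therefore, when there are no coincidences, removing the restarts does not change sheet $0$. Neither does deleting the sites described in the statement.

Finally, at most one vertex of generation $n$ can serve as the tip, since the side trees end before generation $n+T$. So the $\mathbb P$-probability that such a tip exists equals $\lambda^n$ times the $Q_n$-probability just bounded. ∎

**Lemma 11.** *Let $|S|=e^{O(d)}$ and $|U|\le e^{d^{0.85}}|S|$. For at least half of the sites $x\in S$ there is $z\notin U$, within distance $k$ of $x$, with $\sum_{u\in U}G(u-z)\le1/d$.*

*Proof.* By (1) with $r=\ell$ and Markov's inequality, $\mathrm{Leb}(|\hat P|>1-1/K)$ is negligible. Apply (2), and recall that $\eta=o(1/K)$. The average of $P^k(1_U+G*1_U)$ over $S$ is at most $CK^2e^{-k/K+d^{0.85}}$, plus a negligible term. This is less than $1/(2d)$, so Markov's inequality gives the claim. ∎

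**Completion of the proof.** Choose
$$B=3C_1+10,\qquad M=\lceil10R\rceil,\qquad L=6^d,\qquad N=\lceil N_1e^{51C_1C_Bd}\rceil.$$
Call a cell *crowded* if $n(a)\ge N$. We show that $W_y(h)\ge e^{10d}$ for every finite history $h$ and every frontier point $y$. In each of two cases we choose a cell $a$, a set $S$ of sites of $A$ in it, a disc $\Gamma$ free of crowded cells, and parameters for Lemma 10.

*Case 1: there is a crowded cell within Euclidean distance $5M$ of $y$.* Let $a$ be a nearest one, and let $S$ consist of $N$ of its sites. Let $\Gamma$ be the open disc about $y$ of radius $\|a-y\|$. Let $\theta$ point from $a$ to $y$, put $\rho=\|a-y\|-5k$, and take any quadrant.

*Case 2: there is no such cell.* Let $\Gamma$ be the disc of radius $5M$ about $y$. Take an occupied cell $a_0$ at sup-distance $M+1$ from $y$. Let $a\in\Gamma$ maximize
$$n(a)\exp\big(-d^{-0.2}\|a-a_0\|\big),$$
and let $S$ be all its sites. Then $|S|\ge N_1/2$ and $\|a-a_0\|=O(d^{1.2})$. Choose a diagonal direction $\theta$, and the corresponding quadrant, pointing from $a_0$ towards $y$ in each coordinate. Put $\rho=d^{1.3}$.

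In both cases, every cell of $\Gamma$ within distance $4\ell$ of $a$ contains at most $e^{4Kd^{0.8}}|S|$ sites of $A$. Let $O_0$ consist of the sites of $A$ over $\Gamma$ and their neighbours.

Translate $S$ by a vector of length at most $10k$, so that it projects within distance $1$ of $a+5k\theta$. Apply Lemma 11 to this translate. Take for $U$ the part of $O_0$ whose projection is within distance $3\ell$ of it; the rest of $O_0$ is beyond the range of $G$. For half of the sites of $S$ we obtain a site $z\notin O_0$ with
$$\sum_{x\in O_0}G(x-z)\le1/d.$$

For such a $z$, all the discs in Lemma 10 lie in $\Gamma$, at distance greater than $1$ from its boundary. Avoiding $O_0$ inside these discs therefore means staying at distance at least $2$ from $A$. In both cases the target cell of Lemma 10 lies in $\square_y$.

Take a shortest path from $z$ to $A$. It has length at most $11k$. Its last site $w$ outside $A$ is its only site outside $A$ that is adjacent to $A$. The auxiliary process from $w$ follows this path to $z$, with no other offspring along it, with probability at least $(pq/D)^{11k}=e^{-o(d)}$.

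Let $O$ be $O_0$ together with this path, excluding $z$. At most $r$ of the added sites are within distance $r$ of $z$. By (6) they add only $O(1/d)$ to the sum of $G$. So Lemma 10 applies, and on its event the auxiliary process succeeds at $y$.

Each $w$ is within distance $22k$ of its site of $S$. There are thus at least $|S|e^{-o(d)}$ distinct sites $w$, and
$$W_y(h)\ge\frac{|S|}{N_1}\,e^{Bd-C_1(d+\rho\sqrt g)-o(d)}.$$
In Case 1, $\rho\sqrt g\le51C_Bd$, and the choice of $N$ pays for this term. In Case 2, $\rho\sqrt g=o(d)$. Hence $W_y(h)\ge e^{10d}$ in both cases.

Since $M^2Le^{-10d}\to0$, Lemmas 1 and 2 finish the proof. ∎

## 7. Chase-escape: proof of Theorem 2

By [3], it suffices to prove survival for $(1+\delta)/(8d)\le\lambda\le1$. Rescale time as in Section 4, so that $1/D\le b\le4/(1+\delta)$. In this section put
$$T=\log^2d,\qquad R=\lceil10T\rceil,\qquad M=100R,\qquad L=11M,$$
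and use the $\ell^1$ distance on cells.

**Growth on a tree.** Take a rate-one Yule tree. With probability $1-O(e^{-T})$, its height and all its offspring numbers up to time $T$ are at most $R$. Indeed, the expected number of violations is at most $Ce^TT^R/R!$.

Give each vertex an independent exponential delay of rate $b$. Let $\sigma_u$ be the sum of the delays from the root to $u$, inclusive. Call $u$ *viable* if each non-root vertex on this path is born before the $\sigma$-time of its parent. This is the birth-and-assassination process [11].

The mean number of viable vertices in generation $n$ is $b^{-n}\binom{2n}n/(n+1)$. To see this, count the births of a lineage in each successive delay. The admissible sequences of counts are the ballot sequences, and a delay containing $j$ births contributes $b^{-j}$.

This mean grows exponentially, since $b\le4/(1+\delta)$. So for some fixed $n_0$ and $t_0$, the mean number of viable vertices of generation $n_0$ born by time $t_0$ exceeds $2$, uniformly in $b$. As in [3], restarting from these vertices embeds a supercritical Galton–Watson process. Hence, for some $c_2=c_2(\delta)>0$, with probability at least $c_2$ there are at least $e^{c_2T}$ viable vertices by time $T$. Put
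$$N_1=\lfloor e^{c_2T/2}\rfloor,\qquad N=N_1d^{3R}.$$

**Defective cells.** Call a cell *defective* if, for some $s\ge N_1/2$, more than half of its first $s$ red sites are short-lived.

We may construct the process by turning a site blue when its integrated blue rate reaches an independent unit exponential variable. Index these variables by cell and order of arrival. A short-lived site has its variable below $5/D$. So defects are dominated by independent events, each of probability at most
$$\sum_{s\ge N_1/2}2^s(5/D)^{s/2}\le e^{-N_1}.$$

We claim that $W_y(h)\ge N_1d^{-14}$ at each frontier point $y$ with no defective cell in $y+[-30M,30M]^2$.

**Choice of starting sites.** There are again two cases.

*Case 1: some cell within distance $10M$ of $y$ has at least $N$ sites.* Let $a$ be a nearest such cell, and let $S$ be the long-lived sites among its first $N$. Put $a'=y$ and $R'=R+2$.

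*Case 2: otherwise.* Take an occupied $a_0$ at sup-distance $M+1$ from $y$. Let $a$ maximize $n(a)d^{-|a-a_0|/20}$ within distance $10M$ of $y$, and let $S$ be its long-lived sites. Then $|a-a_0|\le61R$. Choose $a'\in\square_y$ within distance $6$ of $a_0$ and at distance at least $3$ from the complement of $\square_y$. Put $R'=1$.

Let $n=|a-a'|$, so that $R'<n\le10M$. Fix a geodesic from $a$ to $a'$ in $\mathbb Z^2$. Choose $x_0$ uniformly in $S$, and lift the geodesic uniformly to a path $x_0,\dots,x_n$. Each step has at least $D/5$ choices, and nonconsecutive sites of the path are not adjacent.

Colour $x_1,\dots,x_{R'}$ blue and $x_{R'+1},\dots,x_n$ red. Attach to each red site an independent Yule tree, run for time $T$, with independent uniform steps. These trees generate the red spread from this configuration: a birth is carried out when its parent has been carried out and is still red, and its target is white. Use the delays as the blue clocks from parents to children. We may assume that all heights and offspring numbers in these trees are at most $R$.

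**Avoiding $A$.** At most $(R+2)^r$ vertices have depth $r$ from $x_0$. The position of each has law at most $5^r|S|^{-1}1_SP^r$.

Let $U_1$ be the set of sites of $A$ that $x_1$ could hit. For $r\ge2$, let $U_r$ be the set of sites of $A$ that could be within distance $1$ of a vertex of depth $r$. In Case 1, all these sites lie in cells strictly closer to $y$ than $a$ is. In Case 2, we use the maximality of $a$. In both cases,
$$|U_r|\le Cr^2d^{(r+1)/20}|S|,\qquad|U_r|\le e^{T^2}.$$

Hoeffding's inequality gives $\mathrm{Leb}(|\hat P|>T^2/\sqrt d)\le2e^{-T^4/2}$. By (2), the probability that $x_1\in A$, or that a deeper vertex is within distance $1$ of $A$, is at most
$$\frac{5\langle1_S,P1_{U_1}\rangle}{|S|}+\sum_{r=2}^L(5R+10)^r\,\frac{\langle1_S,(P^r+DP^{r+1})1_{U_r}\rangle}{|S|}=o(1).$$

**Avoiding loops.** Let $u$ be a viable vertex in the Yule tree of $x_n$. Its *line* is the tree path from $x_1$ to $u$. Call $u$ *spoiled* if some tree path of length at least $2$ meets its line and has endpoints within lattice distance $1$. Given the trees and delays, (1) bounds the probability of this by
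$$L\sum_{r=2}^{2L}(r+1)(5R+10)^r\big(P^r(0,0)+DP^{r+1}(0,0)\big)=o(1).$$

Suppose $u$ is not spoiled. Then no other vertex can occupy a position on its line, and blue can enter each side tree only through the line. So blue reaches the line only along its consecutive edges, and viability ensures that $u$ turns red. Distinct unspoiled vertices have distinct positions.

By symmetry, with conditional probability at least $1/4$, a quarter of the viable vertices project into a prescribed quadrant at $a'$ pointing towards $y$. With probability $1-o(1)$, fewer than an eighth of the viable vertices are spoiled. Therefore, with probability at least $c_2/5$, the process avoids $A$ as required and puts at least $e^{c_2T}/(8(R+1)^2)\ge N_1$ sites in one cell of $\square_y$.

**The weight.** Consider the auxiliary process with $w=x_1$ and $w'=x_2$. It reaches the coloured path by a prescribed sequence of at most $n+R'$ transitions. Each has probability at least $1/(D(n+4))$, and different paths give disjoint events. Each $w$ arises from at most $D$ choices of $x_0$. Thus
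$$W_y(h)\ge\alpha\,\frac{c_2}5\,\frac{|S|}D\Big(\frac D5\Big)^n\big(D(n+4)\big)^{-n-R'}\ge|S|\,d^{-11-2R'-o(1)n}.$$
In Case 1, $|S|\ge N_1d^{3R}/2$ and $n=O(R)$. In Case 2, $|S|\ge N_1d^{|a-a_0|/20}/4$ and $n\le|a-a_0|+6$. The claim follows in both cases.

Finally, take $j$ separated frontier points. Either at least half of them have a defective cell nearby, or at least half satisfy the claim. By Lemma 1, their joint probability is at most
$$2^j\Big[\big((61M)^2e^{-N_1}\big)^{j/2}+\big(2Ld^{14}/N_1\big)^{j/2}\Big].$$
Since $N_1$ grows faster than every power of $d$, Lemma 2 proves survival. Together with extinction for $\lambda\le1/(8d)$ [3], this gives $8d\,\lambda_c(\mathbb Z^d)\to1$. ∎
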